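# Neural Representation of Probabilistic Information by Noise-Correcting Populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A population of noisy neurons can carry a probability density function (PDF) as a linear combination of fixed decoding functions weighted by firing rates. In the construction of Barber, Clark and Anderson, the noise is averaged, and the squared error falls at best as $1/N$ with the number of neurons. We keep their noise model and their linear decoder, and let neurons correct the errors of those that fired before them. For one parameter, rates in $[0,R]$ and noise variance $\sigma^2$, we show that the least squared error of any such circuit is
$$\exp\!\big(-(R/\sigma)\sqrt N+O(\ln N)\big).$$
Saturating rectified-linear neurons attain it. For $D$ parameters, we determine up to constant factors the number of neurons needed at every accuracy and every depth. With unrestricted depth, error $\epsilon$ takes of order $(D+\ln(1/\epsilon))\ln(1/\epsilon)$ neurons. We show that densities of smoothness $s$ in $d$ variables can be represented at the best noiseless rate $N^{-s/d}$ with any number of stages greater than $2s/d$. Inference circuits with explicit synaptic weights inherit this accuracy, and an integrator holds its state for a time exponential in $\sqrt N$.

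## 1 Introduction

Barber, Clark and Anderson (2001; hereafter BCA) gave a concrete form to the hypothesis that neural populations represent PDFs. Firing rates are rectified projections of the PDF on encoding functions. The PDF is recovered as a rate-weighted sum of decoding functions, chosen to suppress independent Gaussian noise in the rates. The weights of inference circuits then follow from the encoders, the decoders and the conditional probabilities. We ask how accurate a linearly decoded population of such neurons can be.

Two lines of work bear on this question. The first concerns the precision of population codes. In the framework that grew out of this approach, the squared error due to noise falls as $1/N$ (Eliasmith and Anderson, 2003). Boerlin, Machens and Denève (2013) obtained $1/N^2$ in spiking networks whose neurons are driven by the current error of the readout. Kadmon, Timcheck and Ganguli (2020) studied this mechanism in mean-field theory with noisy input currents. They found a readout variance of order $1/(bN)$ at feedback gain $b$, with $b$ limited by synaptic delays. These models differ in their noise, but they all give power laws in $N$. Grid codes can be exponentially precise (Sreenivasan and Fiete, 2011), but they need a nonlinear decoder, whereas the BCA construction of synaptic weights relies on a linear one.

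The second line concerns communication with feedback. A transmitter that sees the noisy channel output can send the receiver's remaining error at increasing gain. The squared error of a linear receiver then falls exponentially. This idea is due to Elias and to Schalkwijk and Kailath (1966); see Gallager and Nakiboğlu (2010). It uses signals of unbounded amplitude, so it does not apply directly to neurons. Wyner (1968) studied the error probability of the scheme under a bound on total energy. Song *et al.* (2024) used successive compensation to program weighted sums of imprecise memristors.

The principle of correcting a residual is taken from these works. What is new here, to our knowledge, is the optimal accuracy when each response is bounded and the decoder is linear. The answer is neither a power law nor an exponential. A run of unfavorable noise can push the residual beyond the reach of all the remaining neurons, and guarding against this gives the law $\exp(-R\sqrt N/\sigma)$.

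Section 2 derives this law (Result 1), the tradeoff between neurons, dimension and depth (Result 2), and the rates for smooth densities (Result 3). The lower bounds allow arbitrary nonlinear encoders. Section 3 turns to inference and memory (Results 4 and 5).

## 2 Obtaining the Noise-Correcting Representation

### 2.1 Multiple Stages of Representation

As in BCA, neuron $i$ has a rate $a_i$ and emits the response
$$r_i=a_i+\sigma g_i ,$$
where the $g_i$ are independent standard Gaussian variables. The PDF $\rho$ is decoded as
$$\hat\rho(x)=\phi_0(x)+\sum_{i=1}^N r_i\,\phi_i(x). \tag{1}$$
We require $0\le a_i\le R$. Without a ceiling, any noise could be removed by scaling up the rates.

In a *circuit* with $L$ stages, the neurons are divided into $L$ ordered groups, possibly empty. Each rate may be any measurable function of $\rho$ and of the responses in earlier stages. The BCA population has $L=1$. A recurrent network of $n$ neurons with unit delays and fresh noise, observed for $L$ steps, is a circuit with $N=nL$. Thus $N$ counts every response used, and none of the gains below come from extra averaging over time.

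The *error* of a circuit on a family of PDFs is
$$\epsilon=\sup_\rho\,\big\langle\|\hat\rho-\rho\|_{L^2}^2\big\rangle^{1/2},$$
where brackets denote the noise average. An upper bound on $\epsilon^2$ also bounds the BCA decoding cost, for every prior on the family.

Most of our constructions use a much smaller class. In a *rectifier circuit*,
$$a_i=f\Big(\beta_i+\int\hat\phi_i\,\rho\,dx-\sum_{k\ \mathrm{earlier}}\omega_{ik}r_k\Big),\qquad \omega_{ik}=\int\hat\phi_i\,\phi_k\,dx, \tag{2}$$
with $f(h)=\min(\max(h,0),R)$ and constant biases $\beta_i$. The $\omega_{ik}$ are the recurrent weights of the BCA integrator, here with the opposite sign and restricted to earlier stages.

We first work in the BCA *minimal space*. Let $\rho=\rho_0+\sum_{\mu=1}^DA_\mu\Phi_\mu$ with orthonormal $\Phi_\mu$, and let $A$ range over the Euclidean unit ball. Other radii follow by scaling. Projecting the decoded function onto this affine space cannot increase the error. Put
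$$v_i=2a_i/R-1\in[-1,1],\qquad \nu=2\sigma/R .$$
Equation 1 becomes
$$\hat A=\kappa_0+\sum_i\kappa_i\,(v_i+\nu g_i),\qquad \kappa_i\in\mathbb R^D. \tag{3}$$
Let $e_j$ be $A$ minus the part of this sum available after stage $j$. Our constructions have $\kappa_0=0$, so that $e_0=A$.

Write $\mathrm{clip}_b$ for coordinatewise truncation to $[-b,b]$, and put $\mathrm{sh}_b(w)=w-\mathrm{clip}_b(w)$. With suitable biases, equation 2 for a neuron in stage $j$ reads $v_i=\mathrm{clip}_1(\hat\kappa_i\cdot e_{j-1})$. The corresponding functions are $\hat\phi_i=(R/2)\sum_\mu\hat\kappa_{i\mu}\Phi_\mu$ and $\phi_i=(2/R)\sum_\mu\kappa_{\mu i}\Phi_\mu$.

Positive constants $c,C$ may change from line to line. Unless stated otherwise they depend only on $\nu$. The symbol $\asymp$ means equality up to such constants.

### 2.2 Bounding the Uncorrectable Noise

For a standard Gaussian $g$, define
$$Q(\gamma,S)=\big\langle(\gamma|g|-S)_+^2\big\rangle .$$
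This function increases with $\gamma$, decreases with $S$, and is homogeneous of degree two. From
$$Q(1,z)=\sqrt{2/\pi}\;e^{-z^2/2}\int_0^\infty x^2e^{-zx-x^2/2}\,dx$$
we obtain, for $z\ge0$,
$$Q(1,z)\asymp(1+z)^{-3}e^{-z^2/2},\qquad c\,e^{-z^2}\le Q(1,z)\le e^{-z^2/2}. \tag{4}$$

Take any circuit, a coordinate $\mu$ and a set $I$ of neurons. Let $J$ contain every neuron whose stage is later than the earliest stage that meets $I$. Then, for every input,
$$\big\langle(\hat A_\mu-A_\mu)^2\big\rangle\ge Q(\gamma,S),\qquad \gamma^2=\nu^2\sum_{i\in I}\kappa_{\mu i}^2,\quad S=\sum_{i\in J}|\kappa_{\mu i}| . \tag{5}$$

To see this, condition on the noise outside $I$. All rates outside $J$ are then fixed. Hence $\hat A_\mu-A_\mu=z+\gamma g+W$, where $z$ is fixed and $|W|\le S$. Its square is at least $(|z+\gamma g|-S)_+^2$. The mean of this expression is even and convex in $z$, so it is least at $z=0$.

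The decoder must also span the inputs. At the two inputs with $A_\mu=\pm1$, the means of $\hat A_\mu$ differ by at least $2-2\epsilon$. Therefore
$$\sum_{i=1}^N|\kappa_{\mu i}|\ge1-\epsilon. \tag{6}$$

### 2.3 Obtaining the Decoding Functions

We begin with one parameter and no restriction on depth.

**Result 1.** *For $D=1$, the infimum $\epsilon_N$ of the error over all circuits with $N\ge1$ neurons satisfies*
$$c\,N^{-5/4}\,e^{-R\sqrt N/\sigma}\ \le\ \epsilon_N^2\ \le\ C\,N^{3/4}\,e^{-R\sqrt N/\sigma}. \tag{7}$$
*The upper bound is attained by a rectifier circuit with one neuron per stage and*
$$\kappa_i=1/\hat\kappa_i=\exp\big[(\sqrt{N+1-i}-\sqrt N)/\nu\big].$$

Both bounds come from one reference sequence. Put
$$k_m=e^{\sqrt m/\nu},\qquad S_m=\sum_{j\le m}k_j,\qquad \gamma_m^2=\nu^2\sum_{j\le m}k_j^2,$$
with $S_0=0$. For $\lambda>0$, the sum $\sum_{j\le m}e^{\lambda\sqrt j}$ differs by at most its last term from
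$$\int_0^me^{\lambda\sqrt x}\,dx=\frac2\lambda\sqrt m\,e^{\lambda\sqrt m}-\frac2{\lambda^2}\big(e^{\lambda\sqrt m}-1\big).$$
It follows that
$$S_m=2\nu\sqrt m\,k_m\big(1+O(m^{-1/2})\big),\qquad \gamma_m^2=\nu^3\sqrt m\,k_m^2\big(1+O(m^{-1/2})\big).$$
Both $S_m^2/\gamma_m^2$ and $S_{m-1}^2/\gamma_m^2$ therefore equal $4\sqrt m/\nu+O(1)$. In equation 4, the Gaussian factor cancels $k_m^2$ up to constants, leaving
$$Q(\gamma_m,S_m)\asymp Q(\gamma_m,S_{m-1})\asymp m^{-1/4}. \tag{8}$$

For the upper bound, take $\kappa_i=k_{N+1-i}/k_N$ and write $\xi_i=-\nu\kappa_ig_i$. The residual obeys
$$e_i=\mathrm{sh}_{\kappa_i}(e_{i-1})+\xi_i .$$
Since $\kappa_1=1$, we have $e_1=\xi_1$. Thereafter $e_i\le\max(e_{i-1}-\kappa_i,0)+\xi_i$. Iterating, as in Lindley's (1952) recursion for queues, gives
$$e_N\le\max_i\Big(\sum_{j\ge i}\xi_j-\sum_{j>i}\kappa_j\Big).$$
The same bound holds for $-e_N$ with the signs of the $\xi_j$ reversed. Hence
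$$\langle e_N^2\rangle\le\sum_i\Big\langle\Big(\Big|\sum_{j\ge i}\xi_j\Big|-\sum_{j>i}\kappa_j\Big)_+^2\Big\rangle=\frac1{k_N^2}\sum_{m=1}^NQ(\gamma_m,S_{m-1}).$$
Equation 8 and $k_N^2=e^{R\sqrt N/\sigma}$ give the upper bound in equation 7.

For the lower bound, take any circuit. We may assume $\epsilon\le1/2$. List the neurons in stage order, and let $\tilde k_m$ be the absolute decoding weight of the $m$th neuron from the end. Define $\tilde S_m$ and $\tilde\gamma_m$ from these weights. Let
$$\lambda=\max_j\tilde S_j/S_j ,$$
and let $m$ attain the maximum. Equation 6 gives $\lambda\ge1/(2S_N)$. Because $k_j$ increases, summation by parts gives
$$\sum_{j\le m}k_j\tilde k_j=k_m\tilde S_m-\sum_{j<m}(k_{j+1}-k_j)\tilde S_j\ \ge\ \lambda\sum_{j\le m}k_j^2 .$$
The Cauchy–Schwarz inequality then yields $\tilde\gamma_m\ge\lambda\gamma_m$, while $\tilde S_m=\lambda S_m$. Apply equation 5 with $I$ and $J$ both equal to the last $m$ neurons:
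$$\epsilon^2\ge\lambda^2Q(\gamma_m,S_m)\ge\frac{c\,N^{-1/4}}{S_N^2}\ge c\,N^{-5/4}k_N^{-2}.$$
This establishes Result 1.

The weights decay slowly at first and faster toward the end, because an early failure is costly and must be made very unlikely. The same square-root spacing occurs for the poles in root-exponential rational approximation (Trefethen *et al.*, 2021).

### 2.4 Obtaining the Encoding Functions

With several parameters, the encoders must spread the residual evenly over the neurons so that few of them saturate. We also now limit the depth.

**Result 2.** *Let $D,L\ge1$ and $0<\epsilon\le e^{-2}$. Put $t=\ln(1/\epsilon)$, $\ell=\min(L,\lfloor t\rfloor)$ and*
$$N_*=\ell\;D^{1/\ell}\,(D+t)^{1-1/\ell}\,\epsilon^{-2/\ell}. \tag{9}$$

*(a) Every circuit with $L$ stages and error at most $\epsilon$ has $N\ge cN_*$.*

*(b) Some circuit with $\ell$ stages and $N\le CN_*$ has error at most $\epsilon$.*

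*(c) Some rectifier circuit with $\ell$ stages and $N\le C\min(D,t/\ell)\,N_*$ has error at most $\epsilon$.*

We prove (b) and (c) here, and (a) in section 2.5.

**The encoding matrix.** Let $0<p<1$, let $n\ge2304D/p^2$ be a multiple of $D$, and put
$$b=\min\big(\sqrt D,\ 4\sqrt{\ln(48/p)}\big).$$
We claim that there is an $n\times D$ matrix $U$ with
$$U^{\mathsf T}U=nI,\qquad |\mathrm{sh}_b(Ue)|\le p\sqrt n/4\quad\text{for all }|e|\le1. \tag{10}$$

If $b=\sqrt D$, stack $n/D$ copies of $\sqrt D\,I$. No coordinate is then clipped.

Otherwise, let $G$ be an $n\times D$ matrix of independent standard Gaussians. We have
$$\max_{|e|\le1}|\mathrm{sh}_{b/2}(Ge)|=\max_{|e|=1,\ |y|\le1}\big(y\cdot Ge-\tfrac b2\|y\|_1\big).$$
Compare the process on the right with $y\cdot g+e\cdot g'-\frac b2\|y\|_1$, where $g$ and $g'$ are independent standard Gaussian vectors. The two processes have equal means. Between $(y,e)$ and $(y',e')$, the increment variance of the second exceeds that of the first by $2(1-e\cdot e')(1-y\cdot y')\ge0$. Under these conditions, the Sudakov–Fernique inequality says that the second has the larger expected maximum (Adler and Taylor, 2007, Theorem 2.2.3). By equation 4, that expected maximum is at most
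$$\sqrt{nQ(1,b/2)}+\sqrt D\le\sqrt n\,e^{-b^2/16}+\sqrt D\le p\sqrt n/24 .$$
The first maximum is therefore at most $p\sqrt n/8$ with probability at least $2/3$.

The least singular value of $G$ is at least $\sqrt n-\sqrt D-z$ with probability at least $1-e^{-z^2/2}$ (Davidson and Szarek, 2001, Theorem II.13). Taking $z=\sqrt n/4$, we find a $G$ that obeys the preceding bound and has least singular value at least $\sqrt n/2$. Put $M=\sqrt n\,(G^{\mathsf T}G)^{-1/2}$ and $U=GM$. Then $\|M\|\le2$ and $\mathrm{sh}_b(Ue)=2\,\mathrm{sh}_{b/2}(GMe/2)$, which proves equation 10.

**A single stage.** A rectifier stage designed for residuals of size $u$ uses the rates $v=\mathrm{clip}_1(Ue/(bu))$. Its decoding vectors are the columns of $(bu/n)U^{\mathsf T}$. It maps the residual $e$ to $F(e)-\zeta$, where
$$F(e)=\frac1nU^{\mathsf T}\mathrm{sh}_{bu}(Ue),\qquad \zeta\sim\mathcal N\Big(0,\frac{\nu^2b^2u^2}{n}I\Big). \tag{11}$$
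The map $F$ is 1-Lipschitz. Comparing $e$ with the nearest point of the ball of radius $u$ gives
$$|F(e)|\le pu/4+(|e|-u)_+\qquad\text{for every }e. \tag{12}$$

For general circuits we can take $b=10$, whatever $p$ is, provided $n\ge9216D$. We use the iteration of Lyubarskii and Vershynin (2010) for Kashin representations. Choose $U$ from equation 10 with parameter $1/2$, for which the clipping level is below $8.6$. Apply the noiseless stage repeatedly, dividing the design radius by $8$ each time. This writes any $e$ with $|e|\le u$ as $U^{\mathsf T}w/n$, with
$$\|w\|_\infty\le8.6\,u\,(1+8^{-1}+\cdots)\le10u .$$
Let the stage fire $v=w/(10u)$, computed for the point of the ball nearest to its input. The remaining noiseless residual $F(e)$ satisfies equation 12, and the noise $\zeta$ is as in equation 11.

**Combining the stages.** Put
$$p=\Big(\frac{\epsilon^2(D+t)}{D}\Big)^{1/(2\ell)},\qquad p'=p\sqrt{\frac D{D+t}},\qquad u_j=p^j .$$
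Since $1+t\le e^t$ and $\ell\le t$, these quantities satisfy
$$e^{-t/\ell}\le p\le e^{-1/2},\qquad p'u_{\ell-1}=\epsilon,\qquad \frac{D+t}{p^2}=\frac D{p'^2}=\frac{N_*}\ell .$$
Stage $j$ has design radius $u_{j-1}$. It uses the parameter $p$ if $j<\ell$, and $p'$ if $j=\ell$. Its size is the least multiple of $D$ that is at least $10^4(1+\nu^2b^2)N_*/\ell$, where $b$ is that stage's clipping level.

Let $O_j=(|e_j|-u_j)_+$, so that $O_0=0$. For $j<\ell$, equation 12 gives
$$O_j\le O_{j-1}+(|\zeta_j|-3u_j/4)_+ .$$
Each coordinate of $\zeta_j$ has standard deviation $\gamma\le u_j/(100\sqrt{D+t})$. In particular, $3u_j/4\ge\gamma(\sqrt D+2\sqrt t)$. Gaussian concentration gives $P\big(|\zeta_j|>\gamma(\sqrt D+z)\big)\le e^{-z^2/2}$, and integrating this tail yields
$$\big\langle(|\zeta_j|-3u_j/4)_+^2\big\rangle^{1/2}\le\sqrt2\,\gamma\,e^{-t}\le u_j\epsilon/50 .$$
Since $\sum_{j\ge1}u_j\le2$, we obtain $\langle O_{\ell-1}^2\rangle^{1/2}\le\epsilon/25$.

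At the last stage, $|e_\ell|\le\epsilon/4+O_{\ell-1}+|\zeta_\ell|$ and $\langle|\zeta_\ell|^2\rangle^{1/2}\le\epsilon/100$. The error is therefore less than $\epsilon$.

With $b=10$ throughout, the number of neurons is at most $CN_*$, which proves (b). In the rectifier circuit, the first $\ell-1$ stages have $b^2\le C\min(D,t/\ell)$. Because $p'\ge\epsilon$, the last has $b^2\le C\min(D,t)\le C\ell\min(D,t/\ell)$. Adding the stage sizes proves (c).

### 2.5 Dimensionality and Depth

We now prove Result 2(a). Let stage $j$ contain $n_j$ neurons.

**The cost of dimension.** We use an entropy balance of the kind familiar from control over noisy or rate-limited channels (Nair and Evans, 2004). Let $A$ be uniform on the unit ball. The ball contains a cube of side $2/\sqrt D$, so the differential entropy satisfies $H(e_0)\ge(D/2)\ln(4/D)$.

Stage $j$ affects the decoder only through the orthogonal projection $Y_j$ of its response vector $v+\nu g$ onto a subspace of dimension $k\le D$. The projected signal has squared length at most $n_j$. The Gaussian capacity bound gives
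$$I(e_{j-1};Y_j)\le\frac k2\ln\Big(1+\frac{n_j}{k\nu^2}\Big)\le\frac D2\ln\Big(1+\frac{n_j}{D\nu^2}\Big).$$
Also,
$$H(e_j)\ge H(e_j\mid Y_j)=H(e_{j-1})-I(e_{j-1};Y_j).$$
At the end, $H(e_L)\le(D/2)\ln(2\pi e\,\epsilon^2/D)$. Summing over the stages and using concavity of the logarithm, we find
$$\Big(1+\frac N{\nu^2DL}\Big)^L\ge\frac2{\pi e\,\epsilon^2}\ge e^{2t-2}.$$
Consequently,
$$N\ge\nu^2Dt\quad\text{for all }L,\qquad N\ge cLD\epsilon^{-2/L}\quad\text{for }L\le t. \tag{13}$$

This settles two cases.

- If $L>t/7$, then $N_*\le Ct(D+t)$. Equation 13 gives $N\ge cDt$. Result 1, applied to one coordinate, gives $N\ge ct^2$.
- If $L\le t/7$ and $D\ge t$, then $N_*\le2LD\epsilon^{-2/L}$, and equation 13 suffices.

**The cost of rare events.** It remains to treat $L\le t/7$ and $D<t$.

Apply equation 5 with $I$ equal to stage $j$ and $J$ equal to all later stages. For each $j$, the resulting bounds sum over $\mu$ to at most $\epsilon^2$. There is therefore one coordinate $\mu$ for which all $L$ bounds are at most
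$$\delta^2=L\epsilon^2/D .$$
For this coordinate, let $m_j$ be the sum of the absolute weights in stage $j$. Put $T_j=\sum_{k>j}m_k$ and $X_j=1+T_j/\delta$. Let $\gamma_j$ be the standard deviation of the decoded noise of stage $j$. Then
$$Q(\gamma_j,T_j)\le\delta^2,\qquad \nu m_j\le\sqrt{n_j}\,\gamma_j .$$

The first inequality forces
$$\gamma_j\le C\delta X_j/\sqrt{1+\ln X_j}.$$
Indeed, at this value of $\gamma_j$ and with $C\ge2$, we have $(T_j/\gamma_j)^2\le(1+\ln X_j)/4$. Equation 4 then gives $Q\ge cC^2\delta^2X_j^{7/4}/(1+\ln X_j)$, which exceeds $\delta^2$ when $C$ is large.

Write $x_j=\ln X_j$ and $\Delta_j=x_{j-1}-x_j$. Since $e^{\Delta_j}-1=m_j/(\delta X_j)$, we obtain
$$n_j\ge c\,(1+x_j)(e^{\Delta_j}-1)^2. \tag{14}$$
We have $x_L=0$. Equation 6 gives $e^{x_0}\ge1/(2\delta)$, so
$$x_0\ge t-\tfrac12\ln(4L)\ge t-L\ge6t/7 .$$
The mean of the $\Delta_j$ is therefore $h=x_0/L\ge6$.

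Call a stage *active* if $\Delta_j\ge h/2$, and let $P\ge1$ be the number of active stages. Their increments sum to at least $(L+P)h/2$. The $k$th active stage from the end has $x_j\ge(k-1)x_0/(2L)$. Thus
$$\prod_{\rm active}(1+x_j)e^{2\Delta_j}\ \ge\ \frac{x_0^{P-1}(P-1)!}{(2L)^{P-1}}\,e^{(L+P)h}\ \ge\ x_0^{P-1}e^{(L+P)h-2L}.$$
Put $\theta=L/P-1\ge0$. Using $\ln x_0\le x_0/2$, the $P$th root of the right side is at least
$$x_0^{1-1/L}\,e^{2h-2}\,e^{\theta(h/2-2)}\ \ge\ x_0^{1-1/L}\,e^{2h-2}\,(1+\theta).$$
For an active stage, $(e^{\Delta_j}-1)^2\ge e^{2\Delta_j}/2$. Equation 14 and the inequality of arithmetic and geometric means now give
$$N\ge cL\,x_0^{1-1/L}e^{2x_0/L}\ge cL\,t^{1-1/L}\Big(\frac D{4L\epsilon^2}\Big)^{1/L}\ge cN_* .$$
This completes the proof of Result 2.

Three cases of equation 9 show the role of depth.

- For $L=1$, we recover the classical law $N\asymp D/\epsilon^2$. No choice of encoders improves it.
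- For fixed $D$ and $L$, the optimal squared error has order $(\ln N)^{L-1}/N^L$. Three stages already do better than $1/N^2$.
- For $L\ge\lfloor t\rfloor$, the number of neurons is $N\asymp(D+t)\,t$, uniformly in $D$.

Rectifier circuits attain the optimal order in the last two cases.

### 2.6 Representing Smooth Densities

We now let the dimension of the minimal space grow with $N$. On the torus $[0,1)^d$, let $\Phi_1,\Phi_2,\dots$ be the nonconstant real trigonometric basis functions, ordered by frequency. For $s>0$, put $\alpha=s/d$. Let $\mathcal P_s$ be the set of PDFs $\rho=1+\sum_\mu A_\mu\Phi_\mu$ with
$$\sum_\mu\mu^{2\alpha}A_\mu^2\le1 .$$
The sum is equivalent to the squared Sobolev $H^s$ norm of $\rho-1$. In this subsection, constants may also depend on $s$, $d$ and $L$.

**Result 3.** *Let $\epsilon_{N,L}$ be the infimum of the error on $\mathcal P_s$ over circuits with $L$ stages and at most $N\ge2$ neurons. If $L>2s/d$, then*
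$$\epsilon_{N,L}\asymp N^{-s/d},$$
*and no linear decoder of $N$ responses has a better order even without noise. If $L\le2s/d$, then*
$$c\,(\ln N)^{(L-1)/2}N^{-L/2}\le\epsilon_{N,L}\le C\,(\ln N)^{(3L+1)/2}N^{-L/2}.$$
*Both upper bounds are attained by rectifier circuits.*

For the upper bounds, divide the coefficients with $\mu<2^J$ into blocks $2^j\le\mu<2^{j+1}$. Block $j$ has dimension $2^j$ and norm at most $2^{-j\alpha}$. The omitted coefficients have norm at most $2^{-J\alpha}$.

Put $k=J-j$ and choose $\beta\ge\alpha$. Represent block $j$ by its own population from Result 2(c), with relative error $e^{-2}2^{-\beta k}$. These populations run in parallel. The absolute error of the block is at most $2^{-J\alpha}2^{-(\beta-\alpha)k}$.

Result 2(c) uses at most $Ct(D+t)\epsilon^{-2/\ell}$ neurons, and $\epsilon^{-2/\ell}\le e^3\epsilon^{-2/L}$. Here $t\le Ck$, so block $j$ needs at most
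$$Ck^2\,2^{J-k}\,2^{2\beta k/L}$$
neurons. If $L>2\alpha$, choose $\alpha<\beta<L/2$. Summing over $k$ gives error $C2^{-J\alpha}$ with $C2^J$ neurons. If $L\le2\alpha$, choose $\beta=\alpha$. This gives error $C\sqrt J\,2^{-J\alpha}$ with $CJ^32^{2\alpha J/L}$ neurons. Taking the largest admissible $J$ proves both upper bounds.

The bound $cN^{-\alpha}$ is the classical width estimate, which we check for densities. Fix a smooth nonzero bump $w$ of mean zero supported inside the unit cube. Let $m$ be the least integer with $m^d\ge2(N+1)$, and consider
$$\rho=1+c\,m^{-s}\sum_{k\in\{0,\dots,m-1\}^d}\pm\,w(mx-k).$$
Derivatives of integer order $r$ of the sum have $L^2$ norm $O(m^r)$, so by interpolation its $H^s$ norm is $O(m^s)$. For small $c$, every such $\rho$ is nonnegative and belongs to $\mathcal P_s$.

The $m^d$ bumps are orthogonal and have equal norms. The function $\hat\rho-1$ lies in a fixed space of dimension at most $N+1\le m^d/2$. On average over the signs, at least half of $\|\rho-1\|^2$ lies in the orthogonal complement of that space. The error is therefore at least $cm^{-s}\ge cN^{-\alpha}$.

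Finally, the PDFs $1+A\Phi_1/2$ with $|A|\le1$ belong to $\mathcal P_s$. Result 2(a) with $D=1$ gives the remaining lower bound.

For $L\ge2$, then, noise costs only a constant factor exactly when $L>2s/d$. A single-stage population cannot pass $N^{-1/2}$, however smooth the densities are.

## 3 Probabilistic Inference Performed by Noise-Correcting Networks

### 3.1 Inference

Consider the inference step treated by BCA,
$$\rho_y(y)=\int\rho(y\mid x)\,\rho_x(x)\,dx .$$
Let this operator have norm $\Lambda$ on $L^2$. Suppose that one population represents $\rho_x$ with error $\epsilon_x$. Let a second population, with independent noise, be one of the rectifier circuits constructed above. We denote its encoders by $\hat\psi_j$ and assume that it has error $\epsilon_y$ on a family containing $\rho_y$.

Connect the two populations with the BCA weights
$$w_{ji}=\iint\hat\psi_j(y)\,\rho(y\mid x)\,\phi_i(x)\,dx\,dy .$$
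The input term in equation 2 becomes $\sum_iw_{ji}r_i$ plus a constant, and the lateral weights are unchanged.

**Result 4.** *The second population represents $\rho_y$ with error at most $\epsilon_y+2\Lambda\epsilon_x$.*

The difficulty is that its input $\tilde\rho=\int\rho(y\mid x)\hat\rho_x(x)\,dx$ is noisy and may lie outside the family for which it was designed. Fix its noise. Each stage acts on the residual by a 1-Lipschitz map followed by a translation, and leaves the unrepresented components unchanged. The map from input to final residual is therefore 1-Lipschitz on $L^2$.

Let $\hat\rho_y$ be the output for input $\tilde\rho$, and let $\hat\rho_y^{\,0}$ be the output for input $\rho_y$ with the same noise. Then
$$\|\hat\rho_y-\rho_y\|\le\|\hat\rho_y-\tilde\rho\|+\|\tilde\rho-\rho_y\|\le\|\hat\rho_y^{\,0}-\rho_y\|+2\|\tilde\rho-\rho_y\|. \tag{15}$$
Taking root mean squares proves Result 4.

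The same argument covers the two-input BCA network with multiplicative synapses. Let the inputs $\rho_x$ and $\rho_z$ be represented with independent noise, and let $\Lambda$ be the operator norm of the kernel $\rho(y\mid x,z)$. Expanding $\hat\rho_x\hat\rho_z-\rho_x\rho_z$ and using equation 15 bounds the output error by
$$\epsilon_y+2\Lambda\big(\|\rho_x\|\epsilon_z+\|\rho_z\|\epsilon_x+\epsilon_x\epsilon_z\big).$$
In particular, if the input and output densities lie in $\mathcal P_s$ and $L>2s/d$, inference is carried out with error $O(N^{-s/d})$.

### 3.2 A Neural Integrator Model

The BCA integrator holds only a few distinct values. A conventional continuous attractor holds a continuum, but its state diffuses at a rate of order $1/N$ (Burak and Fiete, 2012). We can instead feed the decoded output of a noise-correcting population back to its input, with fresh noise on each cycle.

More generally, let the feedback apply a matrix $\Omega$ in the minimal space, such as a transition operator. The integrator has $\Omega=I$. Starting from $\hat A_0=A_0$, cycle $k$ receives $\Omega\hat A_{k-1}$ and returns $\hat A_k$.

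**Result 5.** *Suppose that $\|\Omega^k\|\le\Lambda$ and $|\Omega^kA_0|\le1/2$ for $0\le k\le T$. Let $0<\theta,\delta\le1/2$, and put $t=\max\big(2,\ln(\Lambda T/(\theta\delta))\big)$. There is a rectifier circuit with at most $C(D+t)t$ neurons, independent of $A_0$, such that with probability at least $1-\delta$,*
$$|\hat A_k-\Omega^kA_0|\le\theta\qquad\text{for all }k\le T .$$

Use Result 2(c) with $\epsilon=e^{-t}$ and $L=\lfloor t\rfloor$. Let $\eta_k=\hat A_k-\Omega\hat A_{k-1}$. Let $\mathcal H_k$ be the event that the inputs of cycles $1,\dots,k$ lie in the unit ball. This event is determined before cycle $k$, so
$$Z=\sum_{k\le T}|\eta_k|\,\mathbf 1_{\mathcal H_k}$$
has mean at most $T\epsilon$. By Markov's inequality, $Z\le\theta/\Lambda$ with probability at least $1-\delta$.

Assume this bound. The event $\mathcal H_1$ holds. If $\mathcal H_k$ holds, then
$$\hat A_k-\Omega^kA_0=\sum_{i\le k}\Omega^{k-i}\eta_i$$
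has norm at most $\Lambda Z\le\theta$. For $k<T$, so does its image under $\Omega$, which implies $\mathcal H_{k+1}$. Induction proves Result 5.

For fixed $D$ and $\delta$ and large $N$, the integrator therefore holds any value in the ball of radius $1/2$ to within $e^{-c\sqrt N}$ for $e^{c\sqrt N}$ cycles.

## 4 Conclusions

The $1/N$ law for a linearly decoded PDF comes from encoding in a single stage. When neurons also receive the responses of their predecessors, the optimal squared error for one parameter is $\exp(-R\sqrt N/\sigma)$ up to a power of $N$. Equation 9 gives the optimal population size for every dimension and depth. For smooth densities, a fixed number of stages removes the effect of noise on the rate of approximation. The decoder stays linear, so the BCA weights for inference apply unchanged.

These conclusions rest on two assumptions of the BCA model, and they rely on both more heavily than averaging does. The weights are exact, and here they span a range that grows with the accuracy. A neuron's noisy response is also the same at all of its targets, so noise added separately at each synapse is not corrected. In addition, the stages introduce a latency, and their outputs must be aligned by delays. As in BCA, the decoded function can take negative values, although its positive part is at least as close to the true PDF.

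We have not determined the power of $N$ in equation 7, or the sharp constant in the exponent when $D>1$. For rectifier circuits of small depth and large dimension, the factor $\min(D,t/\ell)$ in Result 2(c) also remains to be settled.
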